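\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ta}{T^{\mathbf a}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title{Fibrations of moduli spaces of points in flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruno and Mella conjectured that every fibration of $\Mb_{0,n}$ factors through a product of forgetful maps. We prove the corresponding statement in every dimension $d\geq 2$, for any number of points: it holds for the Chen--Gibney--Krashen spaces $T_{d,n}$ and for moduli of points in any flag of spaces of dimension at least two. More strongly, every nef divisor on these spaces is abundant, and its Iitaka dimension is given by the Dilworth truncation of a polymatroid. We deduce a classification of the fibrations of the Fulton--MacPherson spaces $\PP^d[n]$. We also compute the effective cone of $T_{d,n}$ for $d\geq n-1$.
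\end{abstract}
\maketitle

\section{Introduction}
This article classifies the fibrations of the higher-dimensional analogs of $\Mb_{0,n}$. A \emph{fibration} is a surjective morphism with connected fibers onto a normal projective variety.

We first recall the situation for curves. Gibney, Keel and Morrison proved that for $g\geq2$ every nonconstant fibration of $\Mb_{g,n}$ is a forgetful map followed by a birational morphism \cite[Theorem~0.9]{GKM}. In genus zero one must also allow products of forgetful maps, and Bruno and Mella conjectured that these suffice \cite{BM}. They proved this for $n\leq7$, for targets of dimension at most two, and for fibrations that are linear in a Kapranov model. A basic difficulty is that the nef cone of $\Mb_{0,n}$ is not understood. A nef divisor need not be an effective sum of boundary divisors \cite{Pix}, and Alexeev has shown that nefness cannot be tested on F-curves \cite{Ale}.

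The space $T_{d,n}$ of Chen, Gibney and Krashen compactifies the moduli of $n$ distinct points of $\CC^d$ modulo translation and scaling, and $T_{1,n}=\Mb_{0,n+1}$ \cite{CGK}. Gallardo, Gonz\'alez Anaya and Gonz\'alez extended it to a space $\Ta$ of points $p_i\in\CC^{a_i}$ in a flag $\CC^{a_n}\subseteq\cdots\subseteq\CC^{a_1}$. They proposed carrying the basic questions on the birational geometry of $\Mb_{0,n}$ over to $\Ta$ \cite{GGG}.

Each $S\subseteq[n]$ with $|S|\geq2$ gives a forgetful map $\pi_S:\Ta\to\Ta_S$, which remembers the points labeled by $S$, and a class $\psi_S$ pulled back along it. When $a_{n-1}\geq2$ the $\psi_S$ are a basis of the Picard group. On the combinatorial side, the diagonals define a polymatroid: for a collection $\cA$ of such subsets, let $\rho(\cA)$ be the codimension of the linear space of configurations in which, for each $S\in\cA$, the points of $S$ coincide.

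Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Assume $a_{n-1}\geq2$. Let $D=\sum c_S\psi_S$ be a nef $\RR$-divisor on $\Ta$, let $\cS=\{S\mid c_S\neq0\}$, and let $Y$ be the normalization of the image of $\prod_{S\in\cS}\pi_S$.
\begin{itemize}
\item[(i).] $D$ is the pullback of a nef and big class on $Y$. In particular, every nef $\mathbb Q$-divisor is abundant. Its Iitaka and numerical dimensions both equal
\[
\dim Y=\min_{\cS=\cS_1\sqcup\cdots\sqcup\cS_r}\ \sum_{j=1}^r\bigl(\rho(\cS_j)-1\bigr),
\]
the minimum being over partitions into nonempty parts.
\item[(ii).] Every fibration of $\Ta$ is one of the maps $\Ta\to Y$ followed by a birational morphism.
\item[(iii).] If $d\geq2$, every fibration of $T_{d,n}$ is a surjective product of forgetful maps
\[
T_{d,n}\longrightarrow T_{d,B_1}\times\cdots\times T_{d,B_r},\qquad B_j\subseteq[n],
\]
followed by a birational morphism.
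\end{itemize}
\end{theorem}

The coefficients $c_S$ may be negative. In fact the nef cone of $\Ta$ is exactly as complicated as that of $\Mb_{0,n+1}$: it is the product of that cone with an orthant (Proposition~\ref{prop:nef}). Our proof needs no description of it. We show that a suitable nef class is big by specializing to planar configurations in which many subsets are collinear, and then using the linear group to push each of these subsets into the boundary, where induction applies.

Our second result, proved in Section~\ref{sec:FM}, concerns the Fulton--MacPherson compactification \cite{FM}. For $A\subseteq[n]$ and a graph $\Gamma$ on $[n]$, let
\[
\pi_{A,\Gamma}:\PP^d[n]\longrightarrow\PP^d[A]\times\prod_{ij\in\Gamma}\operatorname{Gr}(2,d+1)
\]
record the points labeled by $A$ and the lines $\overline{p_ip_j}$ for the edges of $\Gamma$.

\begin{theorem}\label{thm:FM}
Let $d\geq2$.
\begin{itemize}
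\item[(i).] Every nef divisor on $\PP^d[n]$ is the pullback of a nef and big class on the normalized image $Y$ of some $\pi_{A,\Gamma}$.
\item[(ii).] Every fibration of $\PP^d[n]$ is one of the maps $\PP^d[n]\to Y$ followed by a birational morphism.
\end{itemize}
\end{theorem}

Finally, in Section~\ref{sec:eff} we find all effective classes when the dimension is large. By contrast, the pseudoeffective cone of $T_{1,6}=\Mb_{0,7}$ is not polyhedral \cite{Bra}. Let $H$ be the hyperplane class and $E_I$ the boundary divisors.

\begin{theorem}\label{thm:eff}
Let $d\geq n-1$.
\begin{itemize}
\item[(i).] The effective cone of $T_{d,n}$ is generated by the $E_I$ and the determinantal classes
\[
\Theta_S=(|S|-1)H-\sum_I\max(|I\cap S|-1,0)\,E_I,\qquad |S|\geq2.
\]
\item[(ii).] Every F-nef class (Definition~\ref{def:F}) lies in the effective cone.
\end{itemize}
\end{theorem}

We close with some remarks on scope. The weighted spaces $\Ta_{\mathbf w}$ of \cite{GGG} are images of $\Ta$ under birational morphisms, so Theorem~\ref{thm:main} also describes their fibrations. We do not settle the original conjecture of Bruno and Mella, which is the case $d=1$; our argument needs the action of $\operatorname{GL}_2$. Besides \cite{BM}, the closest earlier work we know concerns fibrations of Hassett spaces \cite{MM} and of $\PP^1[n]$ \cite{Mas}. Theorem~\ref{thm:eff} is analogous to the computation for Kontsevich spaces in \cite{CHS}.

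\section{Preliminaries}
We work over $\CC$ and assume $n\geq3$. Divisor classes have real coefficients unless stated otherwise.

\subsection{Notation}
Let $a_1\geq\cdots\geq a_n\geq1$. After translating $p_n$ to the origin, configurations form the vector space $V=\CC^{a_1}\oplus\cdots\oplus\CC^{a_{n-1}}$. For $|S|\geq2$, let $V_S\subseteq V$ be the subspace where the points of $S$ coincide. Let $\PP_S$ be the projective space of lines in $V/V_S$. Thus $\rho(\cA)=\dim\sum_{S\in\cA}V_S^\perp$.

Put $W_S=\CC^S/\CC(1,\dots,1)$ and $W=W_{[n]}$, and write $x_S\in W_S$ for the restriction of $x\in W$. For $\mathbf a=(d,\dots,d)$ we have $\Ta=T_{d,n}$, $V=W^d$ and $V/V_S=W_S^d$.

\subsection{Wonderful compactifications}
By \cite[Section~3.2]{GGG}, $\Ta$ is the wonderful compactification of $\PP(V)$ along the subspaces $\PP(V_I)$, $2\leq|I|<n$. Equivalently, it is the closure of the configurations of distinct points in $\prod_{|S|\geq2}\PP_S$ \cite{DCP}. We write its points as $q=(q_S)$. Projection to the factors indexed by subsets of $S$ defines $\pi_S$.

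Let $\psi_S$ be the pullback of $\OO_{\PP_S}(1)$, and let $H=\psi_{[n]}$. The order of vanishing along the boundary divisor $E_I$ is the multiplicity along $\PP(V_I)$. The preimage of $\PP(V_S)$ is the divisor $\sum_{I\supseteq S}E_I$, so $\psi_S=H-\sum_{I\supseteq S}E_I$.

A \emph{set function} will mean a function $m:2^{[n]}\to\RR$ vanishing on sets of size at most one. By M\"obius inversion, $m(I)=\sum_{S\subseteq I}c_S$ for unique numbers $c_S$ with $|S|\geq2$. We put
\[
D(m)=m([n])H-\sum_I m(I)E_I=\sum_S c_S\psi_S.
\]
We use the same notation for every $\mathbf a$. If $a_{n-1}\geq2$, every class is $D(m)$ for a unique $m$. On $T_{1,n}=\Mb_{0,n+1}$ the $\psi_S$ with $|S|=2$ vanish and the others form a basis. For integral $m$, the sections of $D(m)$ are the forms of degree $m([n])$ on $V$ with multiplicity at least $m(I)$ along each $V_I$.

\begin{lemma}\label{lem:boundary}
Let $D=\sum c_S\psi_S$ be nef on $T_{d,n}$ and $2\leq|I|<n$. Then $D_I=\sum_{S\subseteq I}c_S\psi_S$ is nef on $T_{d,I}$, and $(D-\pi_I^*D_I)|_{E_I}$ is nef.
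\end{lemma}
\begin{proof}
We have $E_I\cong T_{d,I}\times T_{d,n-|I|+1}$, with first projection $\pi_I$ \cite{CGK}. The class $\psi_S|_{E_I}$ comes from the first factor if $S\subseteq I$, and from the second otherwise. Restrict $D$ to each factor.
\end{proof}

\subsection{Set functions and F-curves}
Label the extra point of $\Mb_{0,n+1}$ by $0$. There $\psi_S$ is the pullback of the cotangent class at $0$ on $\Mb_{0,S\cup\{0\}}$ \cite{Kap}. Disjoint nonempty sets $A,B,C\subseteq[n]$ determine an F-curve whose fourth part contains $0$. On it, $\psi_S$ has degree one if $S\subseteq A\cup B\cup C$ and $S$ meets all three sets, and degree zero otherwise. So $D(m)$ has nonnegative degree on it exactly when
\begin{equation}\label{eq:F}
m(A\cup B\cup C)+m(A)+m(B)+m(C)\geq m(A\cup B)+m(A\cup C)+m(B\cup C).
\end{equation}

\begin{definition}\label{def:F}
We call $m$ and $D(m)$ \emph{F-nef} if $m\geq0$ on pairs and \eqref{eq:F} always holds.
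\end{definition}

\begin{lemma}\label{lem:lines}
Let $m$ be F-nef.
\begin{enumerate}
\item $m$ is supermodular.
\item Let $B_1,\dots,B_k\subseteq[n]$ pairwise share at most one element. If some $S$ with $c_S\neq0$ lies in no $B_j$, then $m([n])>\sum_jm(B_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\notin I$ let $g_v(I)=m(I\cup\{v\})-m(I)$. By \eqref{eq:F} with $A=\{v\}$, the function $g_v$ is superadditive on disjoint sets. It is nonnegative on singletons, hence nonnegative and nondecreasing. This gives (1).

Let $r(I)=m(I)-\sum_jm(I\cap B_j)$. For $v\notin I$, the sets $I\cap B_j$ with $v\in B_j$ are disjoint, so
\[
r(I\cup\{v\})-r(I)=g_v(I)-\sum_{B_j\ni v}g_v(I\cap B_j)\geq0.
\]
Thus $r([n])>0$ unless $r$ is identically zero. But $r(I)$ is the sum of the $c_S$ over those $S\subseteq I$ that lie in no $B_j$. M\"obius inversion gives (2).
\end{proof}

\subsection{Nef classes and function fields}
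Let $Z$ be a variety. By a \emph{class over $Z$} we mean a numerical divisor class on a smooth projective birational model of $Z$, identified with its pullbacks to higher models. A rational map $g:Z\dashrightarrow X$ to a projective variety and a class $A$ on $X$ give a class $g^*A$ over $Z$, by resolving $g$. It is nef if $A$ is.

We write $\alpha\leq\beta$ if $\beta-\alpha$ is pseudoeffective, and $\alpha\preceq\beta$ if $\alpha\leq C\beta$ for some $C>0$. Both relations are preserved by pullback along dominant rational maps. For a nef class $\beta$ over $Z$, put
\[
K(\beta)=\{\phi\in\CC(Z)\mid\phi^*\OO_{\PP^1}(1)\preceq\beta\}.
\]

\begin{lemma}\label{lem:field}
The set $K(\beta)$ is a field containing $\CC$. Let $g:Z\dashrightarrow X$ be dominant, with $X$ projective.
\begin{enumerate}
\item If $\alpha$ is a nef class over $X$ and $g^*\alpha\preceq\beta$, then $g^*K(\alpha)\subseteq K(\beta)$.
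\item If $g^*\CC(X)\subseteq K(\beta)$, then $g^*A\preceq\beta$ for every class $A$ on $X$.
\item $\beta$ is big if and only if $K(\beta)=\CC(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a model where $\phi$ is a morphism, $\phi^*\OO(1)$ is the class of its polar divisor. The polar divisor of a sum or product is at most the sum of the polar divisors, and $\phi$ and $1/\phi$ give the same class. So $K(\beta)$ is a field. Part (1) is immediate. For (2) we may take $A$ very ample. Then $g^*A\leq\sum\phi_i^*\OO(1)$, where the $\phi_i$ are the pullbacks of affine coordinates. Part (3) follows from (2), since a big class dominates every class.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\pi:T\to Y$ be a fibration of a smooth projective variety, and let $D=\pi^*D'$ be nef. If $\pi^*\CC(Y)\subseteq K(D)$, then $D'$ is nef and big. If also $D$ is the pullback of an ample class under a fibration $f$, then $f=g\circ\pi$ for a birational morphism $g$.
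\end{lemma}
\begin{proof}
Nefness descends along surjections. Let $A$ be ample on $Y$ and $r=\dim Y$. By Lemma~\ref{lem:field}, $\pi^*A\leq CD$ for some $C>0$. For $L$ ample on $T$ we get $C^rD^rL^{\dim T-r}\geq(\pi^*A)^rL^{\dim T-r}>0$, so $(D')^r>0$. In the second situation $f$ contracts the fibers of $\pi$, so $f=g\circ\pi$. The fibration $g$ is generically finite because $D'$ is big, hence it is birational.
\end{proof}

\section{Nef divisors and forgetful maps}\label{sec:main}
This section proves Theorem~\ref{thm:main}, and we assume $a_{n-1}\geq2$ throughout. Subsection~\ref{sub:linear} compares nef classes in different dimensions. Subsection~\ref{sub:plane} treats points in the plane, which is the heart of the matter. The pieces are assembled in Subsection~\ref{sub:proof}.

\subsection{Nef classes and linear maps}\label{sub:linear}
A linear map $g:\CC^{a_1}\to\CC^d$, applied to each point, induces a linear map $V\to W^d$ that respects all diagonals. Therefore, if $P$ is a section of $D(m)$ on $T_{d,n}$, then $P\circ g$ is a section of $D(m)$ on $\Ta$.

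\begin{proposition}\label{prop:nef}
The class $\sum c_S\psi_S$ is nef on $\Ta$ if and only if $c_S\geq0$ for all pairs $S$ and $\sum_{|S|\geq3}c_S\psi_S$ is nef on $\Mb_{0,n+1}$. In particular, nef classes are F-nef.
\end{proposition}
\begin{proof}
For a pair $S$, the fiber of $\Ta\to\PP(V)$ over a general point of $\PP(V_S)$ is $\PP_S$. It has positive dimension, and all $\psi_{S'}$ with $S'\neq S$ are trivial on it. Also, configurations on the first coordinate axis give a copy of $\Mb_{0,n+1}$ in $\Ta$, on which each $\psi_S$ restricts to $\psi_S$. So the conditions are necessary.

For the converse we may discard the pair terms, which are nef. Since nef classes are limits of ample rational classes, it suffices to show that if $D(m)$ is base point free on $\Mb_{0,n+1}$, with $m$ integral and zero on pairs, then it is base point free on $\Ta$.

Given $q\in\Ta$, choose a linear form $\ell$ on $\CC^{a_1}$ with $\ell(q_S)\neq0$ in $W_S$ for all $S$. Then $\ell$ defines a morphism from a neighborhood of $q$ to $\Mb_{0,n+1}$. Choose $u_S\in W_S^*$ nonzero at $\ell(q_S)$. The product $u=\prod u_S^{c_S}$ generates $\OO(D(m))$ at $\ell(q)$, and $u\circ\ell$ generates it at $q$. If a section $P$ does not vanish at $\ell(q)$, then $P/u$ is a unit there. Hence $P\circ\ell$ does not vanish at $q$.
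\end{proof}

Consequently, F-nef classes on $\Ta$ are nef for $n\leq7$ by \cite{FeM}, and this fails for all large $n$ by \cite{Ale}.

\begin{lemma}\label{lem:action}
Let $p:Z\dashrightarrow\Ta$ and $g:Z\dashrightarrow\PP(\operatorname{Hom}(\CC^{a_1},\CC^2))$ be rational maps. Assume that, at a general point of $Z$, both $p$ and $gp$ are configurations of distinct points. If $D(m)$ is nef on $T_{2,n}$, then
\[
(gp)^*D(m)\leq p^*D(m)+m([n])\,g^*\OO(1).
\]
\end{lemma}
\begin{proof}
Fix a model on which the three maps are morphisms. Both sides are linear in $m$, so we may assume that $D(m)$ is very ample on $T_{2,n}$. For each of its sections $P$, the polynomial $P(gp)$ in $(p,g)$ is a section of $\OO(D(m))\boxtimes\OO(m([n]))$. The pullbacks of these sections form a subsystem of the right side whose moving part is the left side.
\end{proof}

\subsection{Points in the plane}\label{sub:plane}
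We write a planar configuration as $(x,y)\in W^2$. If the coordinates of $x$ are distinct, the points labeled by $S$ are collinear exactly when $y_S\in\CC x_S$. The linear spaces cut out by such conditions are familiar from scene analysis \cite{Whi} and from the theory of hypertrees \cite{CT}.

\begin{proposition}\label{prop:plane}
Let $D=D(m)=\sum_{|S|\geq3}c_S\psi_S$ be nef on $T=T_{2,n}$, and let $\cS=\{S\mid c_S\neq0\}$. Then $\CC(\PP_S)\subseteq K(D)$ for every $S\in\cS$.
\end{proposition}
\begin{proof}
We use induction on $n$, invoking the hypothesis only for proper subsets with at least three elements.

\smallskip
\emph{Step 1: a maximal system of collinearities.}
For $\cA\subseteq\cS$ and $x\in W$, put
\[
U_x(\cA)=\{y\in W\mid y_S\in\CC x_S\text{ for all }S\in\cA\}.
\]
This space contains $x$. Since $\dim W\geq2$, we can choose $\cA$ maximal such that $\dim U_x(\cA)\geq2$ for general $x$. Write $U_x=U_x(\cA)$. For $S\in\cS\setminus\cA$ and general $x$ we have $U_x(\cA\cup\{S\})=\CC x$ and $x_S\neq0$. Hence
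\begin{equation}\label{eq:inj}
U_x\longrightarrow W_S\quad\text{is injective for all }S\in\cS\setminus\cA.
\end{equation}

Fix the scaling by $x_1-x_2=1$. Choose a subspace $N\subseteq W$ and a dense open subset $\Omega$ of this affine hyperplane such that, for $x\in\Omega$, the coordinates of $x$ are distinct, \eqref{eq:inj} holds, and $W=U_x\oplus N$. Then $\Omega\times W$ is open in $T$, and
\[
Z=\{(x,y)\mid x\in\Omega,\ y\in U_x\}\subseteq T
\]
is a vector bundle over $\Omega$.

Consider a general configuration in $Z$. Let $B_1,\dots,B_k$ be those of its maximal collinear subsets that contain a member of $\cA$; possibly $k=0$. They are proper subsets because $\dim U_x\geq2$, and any two share at most one element. There are regular functions $t_j$ on $Z$ with
\begin{equation}\label{eq:slope}
(y+t_jx)_{B_j}=0.
\end{equation}
By maximality, $\cA$ consists of all members of $\cS$ contained in some $B_j$. Therefore
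\begin{equation}\label{eq:split}
D=\sum_{j=1}^k\pi_{B_j}^*D_{B_j}+\sum_{S\in\cS\setminus\cA}c_S\psi_S,
\end{equation}
and each $D_{B_j}$ is nef by Lemma~\ref{lem:boundary}.

If $\cA=\cS$, the proposition follows from \eqref{eq:split} and induction. So assume $\cA\neq\cS$. Lemma~\ref{lem:lines} then gives
\[
e:=\sum_{S\in\cS\setminus\cA}c_S=m([n])-\sum_jm(B_j)>0.
\]
We will prove that $D$ is big, which suffices.

\smallskip
\emph{Step 2: positivity on $Z$.}
Let $\sigma:Z\to\prod_{S\in\cA}\PP(W_S)$ send $(x,y)$ to $([x_S])_S$, and let $L$ be ample on the target. We claim that
\begin{equation}\label{eq:bigZ}
D|_Z+\sigma^*L\quad\text{is big over }Z,
\end{equation}
where $D|_Z$ is the pullback along $Z\to T$.

The space $U_x$ depends only on $\sigma(x,y)$. So the fiber of $\sigma$ through $(x,y)$ is $(U_x\cap\Omega)\times U_x$, a dense open subset of $\PP(U_x\oplus U_x)$. On its closure in $T$ we have $\psi_S=H$ for all $S\in\cS\setminus\cA$, by \eqref{eq:inj}. By \eqref{eq:split}, $D$ restricts there to $eH$ plus a nef class, so it is big on the fiber. Both terms in \eqref{eq:bigZ} are nef, and hence their sum has positive top self-intersection.

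\smallskip
\emph{Step 3: an auxiliary class.}
Let $X=Z\times N\times\CC^k\times\CC$, with coordinates $(x,y,z,s,\varepsilon)$. Put $\theta_j=t_j+\varepsilon s_j$, and define rational maps $p,p_j:X\dashrightarrow T$ and $h:X\to\PP^{k+1}$ by
\[
p=(x,\ y+\varepsilon z),\qquad
p_j=(\varepsilon x,\ y+\varepsilon z+\theta_jx),\qquad
h=[1:\theta_1:\cdots:\theta_k:\varepsilon].
\]
Since $W=U_x\oplus N$, the map $(p,h):X\dashrightarrow T\times\PP^{k+1}$ is birational. Consider the nef class
\[
\beta=p^*D+\sum_jp_j^*D+h^*\OO(1).
\]
The configuration $p_j$ is the image of $p$ under the matrix $\left(\begin{smallmatrix}\varepsilon&0\\ \theta_j&1\end{smallmatrix}\right)$, whose nonzero entries are coordinates of $h$. Lemma~\ref{lem:action} therefore gives
\[
\beta\preceq p^*D+h^*\OO(1).
\]
If $\beta$ is big, then the right side is big on $T\times\PP^{k+1}$, and so $D$ is big.

Take a smooth projective model of $X$ that resolves these maps and agrees with $X$ at the generic point of $\{\varepsilon=0\}$. Let $G$ be the corresponding prime divisor. Then $G\leq h^*\OO(1)\leq\beta$, so
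\[
\beta^{\dim X}\geq G\cdot\beta^{\dim X-1}.
\]
It is thus enough to show that $\beta|_G$ is big. Now $G$ is birational to $Z\times N\times\CC^k$. By Lemma~\ref{lem:field}, we must show that $K=K(\beta|_G)$ contains $\CC(Z)$ and the coordinates of $z$ and $s$.

\smallskip
\emph{Step 4: the restriction to $G$.}
At a general point of $G$, the image of $p_j$ in $\PP(W^2)$ is $(0,y+t_jx)$. This is nonzero because $y\notin\CC x$. In this configuration the points of $B_j$ coincide, and no other point coincides with them, since $B_j$ is a maximal collinear set. It follows that $p_j(G)\subseteq E_{B_j}$.

By \eqref{eq:slope}, the restriction of the configuration $p_j$ to $B_j$ is $\varepsilon\cdot(x,z+s_jx)_{B_j}$. Hence $\pi_{B_j}\circ p_j$ restricts on $G$ to
\[
b_j:G\dashrightarrow T_{2,B_j},\qquad b_j=(x,\ z+s_jx)_{B_j}.
\]
The map $b_j$ is dominant. Indeed, $x_{B_j}$ is general up to scale. Moreover $U_x$ restricts into $\CC x_{B_j}$, so $N\oplus\CC x$ surjects onto $W_{B_j}$.

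Lemma~\ref{lem:boundary} gives $b_j^*D_{B_j}\leq(p_j^*D)|_G\leq\beta|_G$. By induction and Lemma~\ref{lem:field}(1),
\begin{equation}\label{eq:ratios}
K\text{ contains the ratios of the coordinates of }(x,\ z+s_jx)_S
\end{equation}
whenever $S\in\cA$ and $S\subseteq B_j$. In particular $\sigma^*L\preceq\beta|_G$. Also $(p^*D)|_G\leq\beta|_G$ is the pullback of $D|_Z$. Now \eqref{eq:bigZ} shows that $\CC(Z)\subseteq K$.

As $x_S$ is nonzero and has coordinates in $K$, \eqref{eq:ratios} shows that each vector $(z+s_jx)_S$ has coordinates in $K$. These vectors are the components of a linear function of $(z,s)$, defined over $\CC(Z)$, and this function is injective. For if they all vanish, then $z\in U_x\cap N=0$. Then $s=0$, since each $B_j$ contains a member of $\cA$. Hence $z$ and $s$ have coordinates in $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
We use Lov\'asz's description of the Dilworth truncation \cite{Lov}. If $A_1,\dots,A_l$ are nonzero subspaces of a finite-dimensional complex vector space and $\Lambda$ is a general hyperplane, then
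\begin{equation}\label{eq:lovasz}
\dim\sum_i(A_i\cap\Lambda)=\min_{\mathcal P}\sum_{J\in\mathcal P}\Bigl(\dim\sum_{i\in J}A_i-1\Bigr),
\end{equation}
where $\mathcal P$ runs over the partitions of $[l]$.

\begin{proof}
We first show that $\CC(\PP_S)\subseteq K(D)$ for all $S\in\cS$. By Proposition~\ref{prop:nef}, the coefficients of pairs are nonnegative, and $D^0=\sum_{|S|\geq3}c_S\psi_S$ is nef both on $\Ta$ and on $T_{2,n}$. This settles the case $|S|=2$, and shows that $D^0\leq D$.

Let $|S|\geq3$. A general pair $g=(\ell_0,\ell)$ of linear forms on $\CC^{a_1}$ induces a dominant map $\Ta\dashrightarrow T_{2,n}$, because $a_{n-1}\geq2$. Lemma~\ref{lem:action} gives $g^*D^0\leq D^0\leq D$. By Proposition~\ref{prop:plane}, $K(D)$ contains
\[
\frac{\ell(p_k-p_i)}{\ell_0(p_j-p_i)}\qquad(i,j,k\in S,\ i\neq j).
\]
As $\ell$ runs over a general basis, these functions generate $\CC(\PP_S)$.

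Let $\pi:\Ta\to Y$ be the induced map. Since $\Ta_S\to\PP_S$ is birational, we have proved that $\pi^*\CC(Y)\subseteq K(D)$. The fiber through a general point $p$ is birational to the projectivization of $\bigcap_{S\in\cS}(V_S+\CC p)$, so $\pi$ is a fibration. By its definition, $D$ is pulled back from $Y$. Lemma~\ref{lem:descent} now gives the first assertion of (i). Applied to the pullback of an ample class under a fibration, it gives (ii).

The conormal space at $p$ to the fiber of $\PP(V)\dashrightarrow\PP_S$ is $V_S^\perp\cap p^\perp$. Thus $\dim Y=\dim\sum_{S\in\cS}(V_S^\perp\cap p^\perp)$, and \eqref{eq:lovasz} completes (i).

For (iii), take a partition attaining the minimum in (i). On $T_{d,n}$ we have $\rho(\cA)=d\sum_C(|C|-1)$, where $C$ runs over the connected components of the hypergraph $\cA$. Each $\cS_j$ is connected, since otherwise splitting it would lower the sum. Let $B_j$ be the union of its members. Then $\dim Y=\sum_j\dim T_{d,B_j}$. The map $\prod_{S\in\cS}\pi_S$ factors through $\prod_j\pi_{B_j}$, so the latter is surjective, and $D$ is the pullback of a big class on its target. Its general fiber is again birational to a linear space. We conclude by Lemma~\ref{lem:descent}.
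\end{proof}

\section{The Fulton--MacPherson compactification}\label{sec:FM}
Here we deduce Theorem~\ref{thm:FM} by shrinking a configuration to a point.

\subsection{Divisor classes}
We recall the following from \cite{FM,CGK}. The Picard group of $\PP^d[n]$ is generated by the hyperplane classes $H_i$ and the classes $\xi_S=-\sum_{I\supseteq S}E_I$ for $|S|\geq2$, where now $I=[n]$ is allowed. The class $\xi_S$ is pulled back from $\PP^d[S]$, and $H_i+H_j+\xi_{ij}$ is the pullback of the Pl\"ucker class under $p\mapsto\overline{p_ip_j}$. The fiber of $\PP^d[n]\to(\PP^d)^n$ over a point $(o,\dots,o)$ is $T=T_{d,n}$. On it, $H_i$ restricts to zero and $\xi_S$ to $\psi_S$.

Choose a hyperplane $\Lambda\not\ni o$, and identify its complement with $\CC^d$ with origin $o$. For a general configuration $p$, the limit $\tau_\Lambda(p)=\lim_{\varepsilon\to0}\varepsilon p$ is the class of $p$ in $T$.

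\begin{lemma}\label{lem:shrink}
If $D$ is nef on $\PP^d[n]$, then $\tau_\Lambda^*(D|_T)\leq D$.
\end{lemma}
\begin{proof}
By linearity and continuity we may take $D$ very ample. Choose a basis of sections consisting of weight vectors for the scaling action. The sections of one extreme weight define the composition of $\tau_\Lambda$ with the embedding. So this composition is given by a subsystem of $|D|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FM}}
\begin{proof}
Let $D=\sum e_iH_i+\sum c_S\xi_S$ be nef. Let $\Gamma$ consist of the pairs contained in some $S$ with $c_S\neq0$, and let $A_0$ be its set of vertices of degree at least two.

For $ij\in\Gamma$, Theorem~\ref{thm:main} and Lemma~\ref{lem:shrink} show that $K(D)$ contains the coordinates of the direction of $p_i-p_j$, that is, of the point $\overline{p_ip_j}\cap\Lambda$. Using two hyperplanes, we see that it contains the coordinates of the line $\overline{p_ip_j}$. Intersecting two such lines gives the coordinates of $p_i$ for $i\in A_0$. By Lemma~\ref{lem:field}, every class pulled back along $\pi_{A_0,\Gamma}$ is therefore $\preceq D$.

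We can write $D=\pi_{A_0,\Gamma}^*D_0+\sum_{i\notin A_0}b_iH_i$, so $\sum b_iH_i\preceq D$. For $i\notin A_0$, fix the other points in general position and move $p_i$ along a line, chosen through $p_j$ if $ij\in\Gamma$. This curve is contracted by $\pi_{A_0,\Gamma}$, and $D$ has degree $b_i$ on it. Hence $b_i\geq0$, and $H_i\preceq D$ whenever $b_i>0$.

Let $A=A_0\cup\{i\mid b_i>0\}$. Then $D$ is pulled back from the normalized image $Y$ of $\pi_{A,\Gamma}$, and $\CC(Y)\subseteq K(D)$. In a general fiber each point outside $A$ moves freely in a line or in $\PP^d$, so the fiber is irreducible. Lemma~\ref{lem:descent} gives both assertions.
\end{proof}

\section{Polymatroids and the effective cone}\label{sec:eff}
This section proves Theorem~\ref{thm:eff}. Let $\mathcal C$ be the cone generated by the $E_I$ and the $\Theta_S$. Note that $\Theta_S=D(m_S)$, where $m_S(I)=\max(|I\cap S|-1,0)$.

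\subsection{The class of a polymatroid}
A set function $m$ is supermodular exactly when $J\mapsto m([n])-m([n]\setminus J)$ is the rank function of a polymatroid. The next proof uses a maximum adjacency ordering, a device from minimum cut algorithms \cite{Que}.

\begin{lemma}\label{lem:poly}
If $m$ is supermodular, then $D(m)\in\mathcal C$.
\end{lemma}
\begin{proof}
The functions $g_v(I)=m(I\cup\{v\})-m(I)$ are nonnegative and nondecreasing. Order $[n]$ as $v_1,\dots,v_n$ so that $v_k$ maximizes $g_v(\{v_1,\dots,v_{k-1}\})$ among the remaining $v$, and call this maximum $w_k$. For $t>0$, cut the list before every $v_k$ with $w_k\leq t$, obtaining a partition $\mathcal P_t$ into intervals. Then
\[
m'=\int_0^\infty\sum_{S\in\mathcal P_t}m_S\,dt
\]
is a nonnegative combination of the $m_S$. For $I=\{v_{i_1},\dots,v_{i_r}\}$ with $i_1<\dots<i_r$, the choice of the order gives
\[
m'(I)=\sum_{l=2}^r\ \min_{i_{l-1}<k\leq i_l}w_k\ \geq\ \sum_{l=2}^rg_{v_{i_l}}(\{v_{i_1},\dots,v_{i_{l-1}}\})=m(I),
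\]
with equality for $I=[n]$. Thus $D(m)=D(m')+\sum_I(m'(I)-m(I))E_I\in\mathcal C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}
Consider a finite-dimensional complex vector space with finitely many descending real filtrations. The \emph{slope} of a nonzero subspace is the sum of the weights of all the induced filtrations, divided by its dimension. By the theorem of Faltings and W\"ustholz \cite[Theorem~4.1]{FW}, tensor products of semistable such spaces are semistable. Equivalently, the maximal slope of a subspace is additive under tensor products.

\begin{proof}
Fix $i\in S$. Since $d\geq|S|-1$, the matrix with columns $p_j-p_i$, $j\in S\setminus\{i\}$, has a nonzero minor of size $|S|-1$. It vanishes to order at least $m_S(I)$ along $V_I$. So $\mathcal C$ lies in the effective cone.

Conversely, let $P\neq0$ be a section of $D(m)$, of degree $k=m([n])$. Let $\gamma$ be a linear functional that is nonnegative on $\mathcal C$, and put $\lambda_I=\gamma(E_I)\geq0$. We must show that $\gamma(D(m))\geq0$. For each $I$, filter $W^*$ by giving $W_I^*$ weight $\lambda_I$ and the quotient weight zero.

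For a subspace $U\subseteq W^*$, the function $I\mapsto\dim(U\cap W_I^*)$ is supermodular, because $W_I^*\cap W_J^*=W_{I\cap J}^*$ and $W_I^*+W_J^*\subseteq W_{I\cup J}^*$. Lemma~\ref{lem:poly} gives
\[
\sum_I\lambda_I\dim(U\cap W_I^*)\leq\gamma(H)\dim U.
\]
Hence every nonzero subspace of $(W^*)^{\otimes k}$ has slope at most $k\gamma(H)$.

View $P$ as an element of $(W^*)^{\otimes k}\otimes(\CC^d)^{\otimes k}$, and contract the second factor so as to get a nonzero tensor. For each $I$, this tensor is a sum of products having at least $m(I)$ factors in $W_I^*$. The line it spans thus has slope at least $\sum\lambda_Im(I)$. So $\gamma(D(m))\geq0$, which proves (i). Part (ii) follows from Lemmas~\ref{lem:lines}(1) and~\ref{lem:poly}.
\end{proof}

\begin{thebibliography}{GKM}
\bibitem[Ale]{Ale} V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.
\bibitem[Bra]{Bra} L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.
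\bibitem[BM]{BM} A.~Bruno and M.~Mella, \emph{On some fibrations of $\Mb_{0,n}$}, arXiv:1105.3293.
\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Hypertrees, projections, and moduli of stable rational curves}, J. Reine Angew. Math. 675 (2013).
\bibitem[CGK]{CGK} L.~Chen, A.~Gibney and D.~Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. 18 (2009).
\bibitem[CHS]{CHS} I.~Coskun, J.~Harris and J.~Starr, \emph{The effective cone of the Kontsevich moduli space}, Canad. Math. Bull. 51 (2008).
\bibitem[DCP]{DCP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).
\bibitem[FW]{FW} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).
\bibitem[FeM]{FeM} M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.
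\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).
\bibitem[GGG]{GGG} P.~Gallardo, J.~Gonz\'alez Anaya and J.~L.~Gonz\'alez, \emph{Polymatroids and moduli of points in flags}, arXiv preprint, 2024.
\bibitem[GKM]{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\Mb_{g,n}$}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Kap]{Kap} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\Mb_{0,n}$}, J. Algebraic Geom. 2 (1993).
\bibitem[Lov]{Lov} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial Surveys, Academic Press, 1977.
\bibitem[Mas]{Mas} A.~Massarenti, \emph{On the biregular geometry of the Fulton--MacPherson compactification}, arXiv:1603.06991.
\bibitem[MM]{MM} A.~Massarenti and M.~Mella, \emph{On the automorphisms of Hassett's moduli spaces}, arXiv:1307.6828.
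\bibitem[Pix]{Pix} A.~Pixton, \emph{A non-boundary nef divisor on $\Mb_{0,12}$}, arXiv:1112.5512.
\bibitem[Que]{Que} M.~Queyranne, \emph{Minimizing symmetric submodular functions}, Math. Programming 82 (1998).
\bibitem[Whi]{Whi} W.~Whiteley, \emph{A matroid on hypergraphs, with applications in scene analysis and geometry}, Discrete Comput. Geom. 4 (1989).
\end{thebibliography}
\end{document}
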